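# Super-logarithmic divergence of the fidelity susceptibility in the two-dimensional transverse field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fidelity susceptibility of the transverse field Ising model on the $L\times L$ square lattice analytically. It is proved that its peak value per site is at least $\exp[c(\ln L)^{1/7}]$, and that this size is reached at fields converging to the critical point. The peak therefore grows faster than every power of $\ln L$. The main step is a strict improvement of the infrared bound on the structure factor. We also prove that the peak of the fidelity susceptibility outgrows that of the second derivative of the ground state energy. No scaling hypothesis or numerical input is used.

## I. Introduction

The overlap of two ground states at nearby couplings can detect a quantum phase transition without reference to an order parameter [1]. Its leading term is the fidelity susceptibility $\chi_F$ [2]. For $N=L^d$ sites, scaling theory predicts a peak of height $L^{2/\nu}$, where $\nu$ is the correlation length exponent [3]. In one dimension this has been confirmed by an exact solution of the Ising chain [4].

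In two dimensions the evidence is numerical. Yu, Kwok, Cao and Gu [5] diagonalized the transverse field Ising model on up to 20 sites. They found that the peak of $\chi_F/N$ grows like $N^{0.51}$, faster than the second derivative of the energy per site. Quantum Monte Carlo simulations later gave $\nu=0.625(3)$ [6]. To our knowledge, no proof has been published that $\chi_F/N$ is even unbounded in this model.

The problem is borderline for the standard rigorous methods. The infrared bound [7,8] and the Aizenman–Graham inequality [9] correspond to $\nu\le1$, and at $\nu=1$ the predicted peak is merely extensive. Recent results on the classical three-dimensional model [10,11] use the symmetry among its three axes. The quantum model has no exact symmetry between space and imaginary time. The certified bootstrap bounds on $\nu$ [12] assume a conformal scaling limit.

In this paper we go past this borderline. We show that the spins are non-Gaussian at many separated length scales, and that these scales together improve the infrared bound by more than any power of $\ln L$.

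One ingredient is a lower bound on the connected four-point function, Eq. (7). A "one-bubble" inequality of this kind is due to Huang, as reported by Li, Mei and Xia [11]. We prove the form needed here, adapting an exchange argument of Lyons, Peres and Schramm for loop-erased walks [13].

## II. Formalism

Let $H(\lambda)=H_0+\lambda H_I$ have a real, non-degenerate ground state $\psi$. Its fidelity susceptibility is

$$\chi_F=\|\partial_\lambda\psi\|^2=\sum_{j\ne0}\frac{|\langle\psi_j|H_I|\psi\rangle|^2}{(E_j-E_0)^2}.\tag{1}$$

For any fixed observable $O$, the Cauchy–Schwarz inequality gives

$$|\partial_\lambda\langle O\rangle|\le2\sqrt{\chi_F\,\mathrm{Var}\,O}.\tag{2}$$

To use Eq. (2), we need two inequalities for a classical Ising ferromagnet in zero field. Its graph is finite, with edge set $E$ and couplings $J_e>0$. Write $G_{ab}=\langle\sigma_a\sigma_b\rangle$ and let $Z$ be the partition function, with the spins averaged rather than summed.

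A label $E'$ means that only the edges in $E'$ are kept. A label $\setminus D$ means that the vertices in $D$ are removed, and $G^{\setminus D}_{ab}=0$ if $a$ or $b$ lies in $D$. By Griffiths' inequalities, removing edges lowers $G$, and $Z_{\setminus A}Z_{\setminus D}\le Z\,Z_{\setminus(A\cup D)}$.

We use random currents [14]. A current $\mathbf n:E\to\{0,1,2,\dots\}$ has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are the vertices of odd degree. Let $P^{ab,cd}$ be the law of two independent currents with sources $\{a,b\}$ and $\{c,d\}$, counted modulo 2. Let $\mathcal C(a)$ be the cluster of $a$ in their sum.

Three standard facts will be used.

- *Cluster weights.* We have $G_{ab}P^{ab,\emptyset}[\mathcal C(a)=D]=W_{ab}(D)Z_{\setminus D}^2/Z^2$, where $W_{ab}(D)$ involves only the edges inside $D$.
- *Conditioning.* Adding two sources $x,y$ outside a given cluster $D$ multiplies its weight by $G^{\setminus D}_{xy}$.
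- *Switching* [14,15]. Let one current live on $E'\subseteq E$ and the other on $E$. If their sum connects $x$ to $y$ within $E'$, then $\{x,y\}$ can be added to both source sets. This preserves the weight of any event determined by the sum.

Switching gives

$$G_{ab}P^{ab,\emptyset}[y\in\mathcal C(a)]=G_{ay}G_{yb},\tag{3}$$

$$\begin{aligned}U_{abcd}&:=G_{ab}G_{cd}+G_{ac}G_{bd}+G_{ad}G_{bc}-\langle\sigma_a\sigma_b\sigma_c\sigma_d\rangle\\&=2G_{ab}G_{cd}P^{ab,cd}[a\leftrightarrow c].\end{aligned}\tag{4}$$

We also need the bound [16]

$$G_{ab}P^{ab,\emptyset}[y,z\in\mathcal C(a)]\le G_{yz}(G_{ay}G_{zb}+G_{az}G_{yb}).\tag{5}$$

Indeed, the left side equals $G_{ay}G_{yb}P^{ay,yb}[z\leftrightarrow y]$. Conditioning on $D=\mathcal C(z)$ turns this probability into $E^{\emptyset,\emptyset}[1-\alpha\alpha']$, with $\alpha=G^{\setminus D}_{ay}/G_{ay}$ and $\alpha'=G^{\setminus D}_{yb}/G_{yb}$. Now use $1-\alpha\alpha'\le(1-\alpha)+(1-\alpha')$ and Eq. (3).

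The first inequality is that of Aizenman and Graham [9], in the form

$$\sum_uG_{au}G_{ub}\le\Big(\max_v\sum_uG_{vu}^2\Big)\Big[G_{ab}+\sum_e\tanh J_e\,\frac{\partial G_{ab}}{\partial J_e}\Big].\tag{6}$$

We recall the proof, since the factor $\tanh J_e$ matters below. For any set $\mathcal C\ni u$, Simon's inequality [17] reads

$$G_{au}\le G_{au}1_{a\in\mathcal C}+\sum_{v\notin\mathcal C,\,v'\in\mathcal C}\tanh J_{vv'}\,G^{\setminus\mathcal C}_{av}G_{v'u}.$$

Take $\mathcal C=\mathcal C(b)$ under $P^{bu,\emptyset}$, multiply by $G_{bu}$ and average. The first term becomes $G_{ab}G_{au}^2$. In the second term, switch the pair $\{v',u\}$ and then condition on $D=\mathcal C(a)$. This gives

$$G_{bu}E^{bu,\emptyset}\big[1_{v'\in\mathcal C}G^{\setminus\mathcal C}_{av}\big]=G_{av}E^{av,\emptyset}\big[G^{\setminus D}_{bv'}G^{\setminus D}_{v'u}\big]\le F_{vv'}G_{v'u},$$

where $F_{vv'}=G_{av}E^{av,\emptyset}[G^{\setminus D}_{bv'}]$. The sum $F_{vv'}+F_{v'v}$ is the weight of the sources $\{a,b,v,v'\},\emptyset$ with $a\not\leftrightarrow b$. By switching, it equals $\partial G_{ab}/\partial J_{vv'}$. Summing over $u$ gives Eq. (6).

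The second inequality bounds $U$ from below. Let $p,f,w\ge0$ be functions on the vertices. Put $\varphi=Gp$, $\phi=Gf$ and $\mathcal U=\sum p_af_bf_cf_dU_{abcd}$. Then

$$\Big(\sum_yw_y\varphi_y\phi_y^3\Big)^2\le30\,\mathcal U\sum_{y,z}w_yw_zG_{yz}^2\,\varphi_y\phi_y\phi_z^2.\tag{7}$$

To prove it, define the backbone $\gamma$ of a current with sources $\{a,b\}$. Start at $a$ and examine the unexamined edges at the present vertex in a fixed order. Cross the first odd one and repeat, stopping when no edge is left. The walk ends at $b$.

Let $\eta$ be an initial segment, with vertex set $[\eta]$, tip $x$ and unexamined edges $E'$. Then $G_{ab}P[\gamma\text{ begins with }\eta]=\rho(\eta)G^{E'}_{xb}$, where $\rho(\eta)$ does not depend on $b$. Given $\eta$, the current on $E'$ has sources $\{x,b\}$.

Consider the measure

$$\mathbb M=\sum p_af_bf_cf_d\,G_{ab}G_{cd}\,P^{ab,\emptyset}\otimes P^{cd,\emptyset}.$$

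Let $\mathcal C$ be the cluster of $a$ in the first pair of currents, and $\mathcal C'$ the cluster of $c$ in the second. Let $\gamma$ be the backbone of the current with sources $\{a,b\}$, and let $\mathcal H$ be the event that $\mathcal C'$ meets $[\gamma]$.

*Upper bound on $\mathcal H$.* Condition on $\gamma$, and let $E'$ be the edges it leaves unexamined. Under $P^{ab,cd}$, the event $a\not\leftrightarrow c$ requires $D=\mathcal C(c)$ to avoid $[\gamma]$. Hence

$$P^{ab,cd}[a\not\leftrightarrow c\mid\gamma]\le\sum_{D\cap[\gamma]=\emptyset}\frac{W_{cd}(D)}{G_{cd}}\,\frac{Z_{\setminus D}}{Z}\,\frac{Z_{E'\setminus D}}{Z_{E'}}.$$

By Cauchy–Schwarz, the square of the right side is at most $P[\mathcal H^c\mid\gamma]\,G^{E'}_{cd}/G_{cd}\le P[\mathcal H^c\mid\gamma]$. Therefore $P[\mathcal H\mid\gamma]\le2P^{ab,cd}[a\leftrightarrow c\mid\gamma]$. Eq. (4) then gives $\mathbb M(\mathcal H)\le\mathcal U$.

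*Lower bound on $\mathcal H$.* Fix $y$ and stop the backbone at the first initial segment $\eta$ with $(G^{\setminus[\eta]}f)_y\le\phi_y/2$. Every backbone from $a$ to $y$ is stopped, so

$$G_{ay}=\sum_\eta\rho(\eta)G^{E'}_{xy}.$$

All examined edges touch vertices visited before the last step. Hence $(G^{E'}f)_y\ge\phi_y/2$.

For each such $\eta$, switching $\{y,b\}$ within $E'$ gives

$$G_{ab}P[\gamma\text{ begins with }\eta,\ y\in\mathcal C]\ge\rho(\eta)G^{E'}_{xy}G_{yb}\,P^{xy}_{E'}\otimes P^{yb}_E[y\leftrightarrow b\text{ in }E'].$$

Conditioning on the cluster of $b$ in $E'$ shows that the last probability can only decrease when the sources $x,y$ are dropped. It then equals $G^{E'}_{yb}/G_{yb}$, by switching. The right side is thus at least $\rho(\eta)G^{E'}_{xy}G^{E'}_{yb}$.

For the other pair of currents, the cluster weights, Griffiths' inequality for $Z$ and Eq. (3) give

$$G_{cd}P[y\in\mathcal C',\ \mathcal C'\cap[\eta]=\emptyset]\le G^{\setminus[\eta]}_{cy}G^{\setminus[\eta]}_{yd}.$$

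After summing over $c$ and $d$, the event that $\mathcal C'$ contains $y$ and meets $[\eta]$ has weight at least $\frac34\phi_y^2$. Summing over $\eta$, $a$ and $b$, we obtain

$$\mathbb M(\mathcal H,\ y\in\mathcal C\cap\mathcal C')\ge\tfrac38\varphi_y\phi_y^3.$$

Finally, put $X=\sum_yw_y1_{y\in\mathcal C\cap\mathcal C'}$. By Eq. (5), $\mathbb M(X^2)$ is at most four times the double sum in Eq. (7). The bound $\mathbb M(X1_{\mathcal H})^2\le\mathbb M(\mathcal H)\,\mathbb M(X^2)$ now yields Eq. (7).

## III. Two-dimensional transverse field Ising model

On the periodic $L\times L$ lattice, with $L$ even and $N=L^2$, the Hamiltonian is

$$H=-\sum_{\langle xy\rangle}\sigma^z_x\sigma^z_y-h\sum_x\sigma^x_x,\qquad h>0.$$

Up to a spin rotation and a factor of four, this is the model of Ref. [5], with the same driving parameter $h$. The ground state $\psi(\sigma)$ is unique and positive in the $\sigma^z$ basis.

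**Main result.** *There are a constant $\kappa>0$ and fields $h_L\to h_c$, where $h_c$ is the critical field, such that for all large even $L$*

$$\frac{\chi_F(h_L)}{N}\ge\exp\big[\kappa(\ln L)^{1/7}\big].\tag{8}$$

We first collect the known properties that are needed. Put $K=H-E_0$ and $M=\sum_x\sigma_x^z$. Define

$$G(x,t)=\langle\sigma^z_0e^{-|t|K}\sigma^z_x\rangle,\qquad\hat G(k,t)=\sum_xe^{ik\cdot x}G(x,t)=\int e^{-E|t|}\,d\rho_k(E).$$

We write $g(t)=\hat G(0,t)$ and $S=g(0)=\langle M^2\rangle/N$.

(a) Imaginary-time correlations are limits of those of a classical ferromagnet with time step $\epsilon$. Its couplings are $J_s=\epsilon$ and $J_t=-\frac12\ln\tanh\epsilon h$. Thus the Griffiths and FKG inequalities and the results of Sec. II carry over. The function $G\ge0$ is non-increasing in $h$, and in each of $|x_1|$, $|x_2|$ and $|t|$ [18]. In particular, among all translates of a box, the centered one carries the largest sum of $G$ or of $G^2$.

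(b) The $f$-sum rule and the infrared bound [7,8] state that

$$\int E\,d\rho_k=2h\langle\sigma^x_0\rangle\le2h,\qquad\int E^{-1}d\rho_k\le\frac{C}{|k|^2}\quad(k\ne0).$$

(c) The transition is sharp [19]. For fixed $h>h_c$, the integral $\int g\,dt$ is bounded in $L$. For fixed $h<h_c$, the ratio $S/N$ is bounded away from zero.

(d) The Lieb–Robinson bound [20] holds for real times $s$: $\|[\sigma_x^z(s),\sigma_0^z]\|\le Ce^{v|s|-|x|_\infty}$. The constants are uniform in $L$ and in bounded $h$.

Below, $c$ and $C$ are positive constants independent of $L$ and $\kappa$, and $L$ is large.

### A. Reduction to the structure factor

Define the bubbles

$$B_0=\int_{-\infty}^\infty g^2dt,\qquad B=\sum_x\int_{-\infty}^\infty G^2dt.$$

The sum rule gives $g(t)\ge S-2h|t|$, and hence $S^3\le3hB_0$. The function $B_0(h)$ is continuous and non-increasing, and it diverges as $h\to0$.

We choose $h_L$ by the condition $B_0=L^3$. By (c), $B_0$ is bounded for $h>h_c$ and is at least $cL^6$ for $h<h_c$. Thus $h_L$ exists and tends to $h_c$. From now on $h=h_L$.

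For $k\neq0$, property (b) and Cauchy–Schwarz give $\hat G(k,0)\le C/|k|$. Together with $B_0=L^3$ and $S\le CL$, this yields, for all $k$,

$$\hat G(k,0)\le\frac{C}{|k|+1/L},\qquad\int\hat G(k,t)^2dt\le\frac{C}{(|k|+1/L)^3}.\tag{9}$$

Split $G$ into the modes with $|k|>1/r$ and $|k|\le1/r$. By Parseval's identity, the first part has squared space-time norm at most $Cr$. By the triangle inequality, the second has $L^2(dt)$ norm at most $Cr^{-1/2}$ at each site. Therefore

$$\sum_{|x|_\infty\le r}\int G^2dt\le Cr\quad(1\le r\le L),\qquad B\le CL.\tag{10}$$

Now apply Eq. (6) with $a$ and $b$ at equal times. Multiply by $\epsilon$, sum over $b$, and let first $\epsilon\to0$ and then the temperature tend to zero.

The time bonds contribute at most $-2h\,\partial_h$ in the limit, since $\tanh J_t\le1$. The spatial bonds contribute at most the logarithmic derivative with respect to the exchange constant. This equals $-h\,\partial_h$, because $\psi$ depends only on the ratio of the two couplings. Hence

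$$B_0\le B\,(S-3h\,\partial_hS).$$

Eq. (4) gives $\mathrm{Var}\,M^2\le2\langle M^2\rangle^2$, so Eq. (2) implies $|\partial_hS|\le3S\sqrt{\chi_F}$. We arrive at

$$1+9h\sqrt{\chi_F}\ge\frac{B_0}{BS}\ge\frac{cL^2}{S}.\tag{11}$$

The bound $S\le CL$ gives only $\chi_F\ge cN$, which is the borderline mentioned in Sec. I. Eq. (8) will follow once we prove

$$S\le Le^{-n},\qquad n=\kappa(\ln L)^{1/7}.\tag{12}$$

We suppose instead that $S>Le^{-n}$ and derive a contradiction. Put $T=Le^{4n}$. Since $2Tg(T)^2\le B_0$, we have

$$g(T)\le Se^{-n}.\tag{13}$$

### B. Choice of length scales

Let $Q$ be a centered rectangle whose half-sides are at most $\sqrt L$. Put $f=1_Q/|Q|$, and define the block spins $m_a=\sum_xf(x-a)\sigma_x$. Set

$$\Gamma=\langle m_0^2\rangle,\qquad S_Q=\sum_{x\in Q}G(x,0),\qquad z_Q=S_Q/\sqrt{|Q|}.$$

Property (a) and the bound $f*f\ge f/4$ give $\Gamma\le S_Q/|Q|\le4\Gamma$.

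Let $l_1\ge l_2$ be the sides of $Q$. By Eq. (9),

$$\hat G(k,0)\le C(|k_1|+1/L)^{-1/4}(|k_2|+1/L)^{-3/4}.$$

Summing against $|\hat f|^2/N$ gives $\Gamma\le Cl_1^{-3/4}l_2^{-1/4}$. Hence

$$z_Q^2\le C\sqrt{l_2/l_1}.\tag{14}$$

For squares we also have a lower bound. If the half-side $R$ is a power of two in $[L^{1/4},L^{1/2}]$, then

$$z_Q\ge e^{-6n}.\tag{15}$$

To see this, note that $\rho_0$ has total mass $S$. By Eq. (13), its mass below $1/T$ is at most $S/4$. By the sum rule, its mass above $8h/S$ is at most $S/4$.

Take $\omega=48vn/R$, which exceeds $8h/S$, and put $\tilde G(x)=\int G(x,t)\cos\omega t\,dt$. Then

$$\sum_x\tilde G(x)=\int\frac{2E\,d\rho_0}{E^2+\omega^2}\ge\frac{S}{2T\omega^2}\ge\frac{e^{-5n}}{2\omega^2}.$$

We now localize this sum. We have $\tilde G(x)=\int_0^\infty e^{-\omega s}\Delta_x(s)\,ds$, where $\Delta_x(s)=i\langle[\sigma_x^z(s),\sigma_0^z]\rangle$. The Fourier transform of $\Delta_x(s)$ is $2\int\sin(Es)\,d\rho_k$, of modulus at most $4hs$.

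Let $\zeta$ be the convolution of the indicator of the square of half-side $3R/4$ with the normalized indicator of the square of half-side $R/4$. It equals 1 for $|x|_\infty\le R/2$, vanishes outside $Q$, and satisfies $N^{-1}\sum_k|\hat\zeta|\le3$. Thus $|\sum_x(1-\zeta)\Delta_x(s)|\le Cs$ for all $s$. By (d), the same quantity is at most $Ce^{-R/8}$ for $s\le R/4v$. It follows that

$$\Big|\sum_x(1-\zeta)\tilde G\Big|\le Ce^{-6n}/\omega^2.$$

Since $G$ decreases in $|t|$, we have $\tilde G(x)\le2G(x,0)/\omega$. Hence $S_Q\ge e^{-5n}/8\omega$, which proves Eq. (15).

Let $b$ be a power of two in $[e^{31n},2e^{31n})$, and let $r_0$ be the least power of two above $L^{1/4}$. Put $r_i=r_0b^i$, as long as $r_i\le\sqrt L$.

*Band $i$* consists of the rectangles whose half-sides lie in $\{0,1,2,4,\dots\}$, with the larger one in $(r_{i-1},r_i]$. Let $z_i$ be the largest $z_Q$ in the band. Eqs. (14) and (15) give $e^{-6n}\le z_i\le C$.

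Call a band $i\ge2$ *good* if $z_i\ge z_{i-1}/2$. Since $2^{10n}>Ce^{6n}$, any $\lceil10n\rceil$ consecutive bands contain a good one. We can therefore select

$$q\ge c\,n^{-2}\ln L\tag{16}$$

good bands whose indices differ by at least three. In each, we choose a rectangle maximizing $z_Q$, and call these $Q_1,\dots,Q_q$ in increasing order.

By Eq. (14), the rectangle chosen in band $i$ has $l_1/l_2\le Ce^{24n}$. Its area is thus at least $c\,r_{i-1}^2e^{-24n}$, and

$$ce^{-6n}/r_i\le\Gamma\le Ce^{12n}/r_{i-1}.$$

Consequently the variances of the chosen block spins obey

$$\Gamma_{j'}/\Gamma_j\le Ce^{-44n}\qquad(j'>j).\tag{17}$$

### C. Non-Gaussianity at each scale

Fix a chosen rectangle $Q$, lying in band $i$. Put $A_a=m_a^3-3\Gamma m_a$ and $u(t)=-\langle Me^{-tK}A_0\rangle$. By Eq. (4), $0\le u(t)\le2\Gamma g(t)$. We claim that

$$u(0)\ge c\,n^{-2}\,\Gamma S.\tag{18}$$

Apply Eq. (7) with $p=1$ on the slice $t=0$ and with $f$ on the same slice, so that $\mathcal U=u(0)$. Choose

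$$w(y,t)=f(y)1_{|t|\le\tau},\qquad\tau=\Gamma|Q|/4h\le S/4h.$$

On the support of $w$ we have $S/2\le\varphi\le S$ and $\phi\le4\Gamma$. The sum rule gives

$$\sum_yf(y)\phi(y,t)\ge\Gamma-2h|t|/|Q|\ge\Gamma/2.$$

By Jensen's inequality, the sum on the left of Eq. (7) is at least $c\tau S\Gamma^3$. By (a), the double sum on the right is at most $C\tau S\Gamma^3B_Q/|Q|$, where $B_Q=\sum_{x\in Q}\int_{-\tau}^\tau G^2dt$. Therefore

$$u(0)\ge c\,\Gamma S\,\tau z_Q^2/B_Q.\tag{19}$$

It remains to bound $B_Q$. The sites with $|x|_\infty<2r_{i-2}$ contribute at most $Cr_{i-2}$, by Eq. (10). This is at most $C\tau z_Q^2$, because

$$\tau z_Q^2\ge c\,z_Q^3\sqrt{|Q|}\ge ce^{-30n}r_{i-1}\ge r_{i-2}.$$

For any other site $x$, round each $|x_j|$ down to $\{0,1,2,4,\dots\}$. This defines a rectangle $Q'$ in band $i-1$ or $i$, and $G(x,t)\le S_{Q'}/|Q'|$. At most $|Q'|$ sites give the same rectangle. These sites therefore contribute at most $2\tau\sum_{Q'}z_{Q'}^2$.

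The two bands contain at most $Cn^2$ rectangles with $l_1/l_2\le e^{30n}$. Each has $z_{Q'}\le2z_Q$, since band $i$ is good. By Eq. (14), the remaining rectangles add at most $Cne^{-15n}\le z_Q^2$ to the sum. Hence $B_Q\le Cn^2\tau z_Q^2$, and Eq. (19) gives Eq. (18).

### D. Combining the scales

For a function $F(\sigma)$, let $\partial_xF$ be half the difference between its values at $\sigma_x=+1$ and $\sigma_x=-1$. Let $\sigma^{(x)}$ be $\sigma$ with the spin at $x$ reversed. The eigenvalue equation for $\psi$ gives

$$\langle FKF'\rangle=\sum_x\mu_x[\partial_xF\,\partial_xF'],\qquad\mu_x(\sigma)=2h\,\psi(\sigma)\psi(\sigma^{(x)}).\tag{20}$$

Write $\mathbb P=\psi^2$. If an event $\mathcal A$ does not depend on $\sigma_0$, the arithmetic–geometric mean inequality gives $\mu_0(\mathcal A)\le2h\,\mathbb P(\mathcal A)$.

Define the translation invariant function $\Psi$ by $\Psi\psi=\int_0^Te^{-tK}M\psi\,dt$. It is the conditional expectation of $\int_0^TM(t)\,dt$ given the spins at time zero. By FKG it is increasing, so $\pi=\partial_0\Psi\ge0$. Moreover,

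$$\langle\Psi KF\rangle=\langle M(1-e^{-TK})F\rangle.$$

Taking $F=\sigma_0$ and $F=\Psi$ in Eq. (20), we find

$$\mu_0[\pi]=S-g(T)\ge S/2,\qquad\mu_0[\pi^2]\le\int_0^Tg\,dt\le\sqrt{TB_0}=L^2e^{2n}.$$

Let $\mathbb Q=\pi\mu_0/\mu_0[\pi]$, which is a probability measure. Since $S>Le^{-n}$, Cauchy–Schwarz gives

$$\mathbb Q(\mathcal A)^2\le Ce^{4n}\,\mathbb P(\mathcal A)\tag{21}$$

for every event independent of $\sigma_0$. We now construct an event that violates Eq. (21).

For a chosen rectangle, let $m_a'$ be $m_a$ with the term containing $\sigma_0$ omitted. Define

$$V=\Gamma^{-1}\sum_af(a)\,(m'_a)^2\ge0.$$

Then $\sum_a\partial_0A_a=3\Gamma(V-1)+|Q|^{-2}$. Taking $F=A_0$ and using translation invariance, we get

$$3\Gamma\,\mu_0[\pi(1-V)]\ge u(0)-u(T).$$

By Eqs. (13) and (18), there is a number $\delta=c/n^2$ such that $\mathbb Q[V_j]\le1-\delta$ for $j=1,\dots,q$. Markov's inequality then gives

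$$\mathbb Q(\mathcal A)\ge\delta/2,\qquad\mathcal A=\Big\{\sum_jV_j\le(1-\delta/2)q\Big\}.\tag{22}$$

Under $\mathbb P$ this event is rare. Since $\langle m_a\sigma_0\rangle\le4\Gamma$, we have $\mathbb P[V_j]\ge1-8/|Q_j|\ge1-\delta/8$. Eq. (4) gives $\mathbb P[V_j^2]\le3$. The truncated variables $Y_j=\min(V_j,24/\delta)$ therefore have mean at least $1-\delta/4$.

Suppose first that the $Y_j$ were independent. For non-negative variables, the bound $e^{-x}\le1-x+x^2/2$ gives a lower-tail estimate in terms of second moments. For $\delta q\ge8$ it reads

$$\mathbb P_{\rm ind}\Big(\sum_jY_j\le(1-\delta/2)q+1\Big)\le e^{-\delta^2q/384}.$$

By Eq. (16), $\delta^2q\ge c\,n^{-6}\ln L=c\kappa^{-7}n$. We fix $\kappa$ so small that this probability is at most $e^{-6n}$.

The dependence is controlled by Newman's inequality [21]. If $|\partial_xF|\le\alpha_x$ and $|\partial_xF'|\le\alpha'_x$, then

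$$|\mathrm{Cov}(F,F')|\le\sum_{x,y}\alpha_x\alpha'_yG(x-y,0).$$

This follows from FKG, because $\sum_x\alpha_x\sigma_x\pm F$ are both increasing.

Since $\sqrt{V_j}$ is a seminorm of $\sigma$, we have

$$|\partial_xY_j|\le C(\delta\Gamma_j)^{-1/2}|Q_j|^{-1}1_{x\in2Q_j}.$$

By (a) and Eq. (17), the double sum for a pair $j<j'$ is at most $C\delta^{-1}\sqrt{\Gamma_{j'}/\Gamma_j}\le C\delta^{-1}e^{-22n}$. Removing one factor at a time gives

$$\Big|\mathbb P\Big[\prod_je^{i\theta Y_j}\Big]-\prod_j\mathbb P\big[e^{i\theta Y_j}\big]\Big|\le C\theta^2q^2\delta^{-1}e^{-22n}.$$

Take a smooth cutoff $0\le\Phi\le1$ that equals 1 on $[0,(1-\delta/2)q]$ and vanishes at distance one from this interval. It can be chosen with $\int\theta^2|\hat\Phi(\theta)|\,d\theta\le C$. Since $Y_j\le V_j$, Fourier inversion yields

$$\mathbb P(\mathcal A)\le\mathbb P\Big[\Phi\Big(\sum_jY_j\Big)\Big]\le e^{-6n}+Cq^2\delta^{-1}e^{-22n}\le2e^{-6n}.$$

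In the last step we used $q\le\ln L=(n/\kappa)^7$.

Eqs. (21) and (22) now require $c/n^4\le Ce^{-2n}$, which fails for large $L$. This proves Eq. (12). Eq. (11) then gives $\chi_F/N\ge ce^{2n}$, and Eq. (8) follows.

### E. Comparison with the ground state energy and with scaling

The second derivative of the ground state energy is given by the sum in Eq. (1), multiplied by $-2$ and with one less power in the denominator [22]. For $H_I=-\sum_x\sigma_x^x$, the double commutator gives

$$\sum_j(E_j-E_0)|\langle\psi_j|H_I|\psi\rangle|^2=4\sum_{\langle xy\rangle}\langle\sigma^z_x\sigma^z_y-\sigma^y_x\sigma^y_y\rangle\le16N.$$

By Hölder's inequality, $|E_0''|/N\le6(\chi_F/N)^{2/3}$ at every field. Combining this with Eq. (8), we find

$$\frac{\sup_h\chi_F}{\sup_h|E_0''|}\ge\frac16\exp\Big[\frac\kappa3(\ln L)^{1/7}\Big].$$

The greater sensitivity of $\chi_F$ observed in Ref. [5] therefore persists for arbitrarily large systems.

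Eq. (8) also constrains the scaling form of the peak. If $\sup_h\chi_F\sim L^{2/\nu}(\ln L)^s$ for any real $s$, then necessarily $\nu<1$. A purely logarithmic lower bound would not exclude $\nu=1$ in this way.

In higher dimensions, the argument of Sec. III A is enough on its own. Choose $h_L$ by $B_0=N\ln L$ for $d=3$, and by $B_0=N$ for $d\ge4$. Then $B\le CB_0/N$, and the first inequality in Eq. (11) gives

$$\chi_F\ge cN^{4/3}(\ln L)^{-2/3}\quad(d=3),\qquad\chi_F\ge cN^{4/3}\quad(d\ge4).$$

## IV. Summary

We have proved that the peak of the fidelity susceptibility per site in the two-dimensional transverse field Ising model diverges faster than every power of $\ln L$. Values of this size occur at fields converging to the critical point, and the peak outgrows that of the second derivative of the ground state energy. The proof rests on a strict improvement of the infrared bound, obtained by combining the non-Gaussian fluctuations of many length scales.

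The rate in Eq. (8) is still weaker than the power law seen numerically, and the exponent $1/7$ is not optimal. The loss arises because we control the correlations at intermediate scales only within factors $e^{Cn}$, so the chosen scales must be widely separated. We have not located the exact maximizing field, and we have not treated the XXZ model, which was also studied in Ref. [5].
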